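\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\d{{\rm d}}
\def\dist{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Complete morphometric description of generic neuronal arbors\\ with two Minkowski valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minkowski valuations of dilated images are used to tell neuronal cells apart, so far on empirical grounds. We prove that two of them suffice for generic planar polygonal arbors, which may be disconnected and may cross themselves: the area and the center of mass of the parallel sets, as functions of the smoothing length, determine the arbor exactly. The result is sharp in two respects. The three scalar Minkowski functionals fail on an open set of trees, where exponentially many shapes, branched and unbranched, share the same curves. Without genericity, Minkowski tensors of no fixed rank suffice.
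\end{abstract}

\section{Introduction}

A neuron collects input wherever its dendrites reach, so its shape is closely tied to its task. Morphometry replaces this shape by a few numbers or curves, and one would like to know what is lost in doing so. Cells with different descriptors are certainly different. If the converse holds as well, the descriptors are called \emph{complete}.

Integral geometry supplies natural candidates. Barbosa, Costa and Bernardes~\cite{BCB} dilated cell images by a disc of variable radius and recorded area, perimeter and Euler characteristic. Beisbart, Barbosa, Wagner and Costa~\cite{BBWC} added the vector- and tensor-valued Minkowski valuations, and found that the resulting curves discriminate between ten ganglion cells from the cat's retina. The theory and the estimation of these valuations have since been developed much further~\cite{ST,HKS,HKP}. The uniqueness theorems that we know of, however, use ranks that grow with the complexity of the body, and they mostly concern convex bodies~\cite{KK,KS}. For non-convex planar sets, the area of the parallel sets detects the failure of convexity~\cite{HHL} and is known explicitly at small radii near conical corners~\cite{Cho}. Neither result identifies the set.

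More is known for other descriptors. Barcodes of neuronal trees are not complete~\cite{KGH}. The Euler characteristic transform is complete, but consists of one curve for each of many directions~\cite{CMT}. Generic point configurations are determined by their list of distances~\cite{BK}. Closest to the present work are two theorems on functions of a radius. Edelsbrunner, Heiss, Kurlin, Smith and Wintraecken~\cite{EHKSW} recover a generic periodic point set from the volumes that growing balls cover exactly $k$ times, using all $k$. O'Hara~\cite{OH} recovers a generic polygonal domain, among generic ones, from its distribution of interpoint distances. Both read the geometry off the radii at which their functions are singular, and we borrow this idea. A parallel set, though, keeps no record of multiple coverings, and two parts of a cell interact in it only if they are neighbors across the medial axis.

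In this paper we turn the observation of~\cite{BBWC} into a theorem. For generic polygonal arbors of any size, area and center of mass of the parallel sets are already complete. Generic arbors are even distinguished from all degenerate ones with no more vertices. We also show that the step from scalars to vectors made in~\cite{BBWC} is necessary. To our knowledge, this is the first completeness theorem for Minkowski valuations of bounded rank on branching patterns.

Section~2 states the results and gives the examples that delimit them. Section~3 contains the reconstruction and its consequences.

\section{Minkowski valuations of parallel sets}

We identify the plane with $\C$ and write $\ip{z}{z'}=\operatorname{Re}z\bar z'$. For a compact set $P$ let $d(z)=\dist(z,P)$. The \emph{parallel set} at smoothing length $r>0$ is $P_r=\{z: d(z)\le r\}$.

The scalar Minkowski functionals $V_0,V_1,V_2$ are, up to constants, area, perimeter and Euler characteristic. The Minkowski tensors are the moments of area, boundary length and curvature with respect to position and normal; the \emph{rank} is the total degree of the moment~\cite{BBWC,ST}. All of them are additive on finite unions of convex bodies. The value of a tensor of rank at most $s$ on a translate $K+y$ is a polynomial in $y$ of degree at most $s$. Our two descriptors are the area and the first Minkowski vector,
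\begin{equation}
A(r)=V_0(P_r),\qquad M(r)=\mathbf V_0(P_r)=\int_{P_r}z\,\d^2z .
\end{equation}
Knowing them is the same as knowing the area and the center of mass $\mathbf p_0=M/A$.

Let $\Gamma$ be a forest with vertices $1,\dots,N$, and let $x\in\C^N$ be a \emph{placement}. The \emph{arbor} $P(\Gamma,x)$ is the union of the points $x_v$ and of the segments $[x_v,x_w]$ for the edges $vw$ of $\Gamma$. Edges may cross, as they do in projections of real cells. An arbor is \emph{regular} if it satisfies four explicit conditions, (R1)--(R4) in Section~3.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] Two regular arbors with the same functions $A$ and $M$ are equal, whatever their forests and numbers of vertices.
\item[(b)] For each forest $\Gamma$ with $N\ge3$ vertices there is an open dense set $G_\Gamma\subset\C^N$ of full measure with the following property. For $x\in G_\Gamma$ the arbor $P(\Gamma,x)$ is regular, and no other arbor with at most $N$ vertices, regular or not, has the same $A$ and $M$.
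\end{itemize}
\end{theorem}

In particular, the function $A$ and the congruence class of the parametrized curve $r\mapsto\mathbf p_0(r)$ determine a regular arbor up to congruence.

Two toy examples show that neither $M$ nor genericity can be dispensed with. Both are \emph{ladders}. Take a convex polygon with vertices $u_1,\dots,u_k,w_k,\dots,w_1$, in this order, such that the \emph{rungs} $e_j=[u_j,w_j]$, $1<j<k$, cut through its interior. Join $e_j$ to $e_{j+1}$ by one \emph{link}, either $[u_j,u_{j+1}]$ or $[w_j,w_{j+1}]$. The $k$ rungs and $k-1$ links form a tree $P$. It has a branch point on $e_j$ exactly if two links meet $e_j$ at the same end. Let $U_j$ be the union of $e_j$, $e_{j+1}$ and their link.

Suppose that a disc meets both $U_1\cup\dots\cup U_{j-1}$ and $U_j$. Then it contains a segment inside the polygon that joins these two sets, and so it meets $e_j$. Hence the parallel sets of the two sets intersect in $(e_j)_r$. By induction, every additive functional $\phi$ satisfies
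\begin{equation}\label{eq:ladder}
\phi(P_r)=\sum_{j=1}^{k-1}\phi\big((U_j)_r\big)-\sum_{j=2}^{k-1}\phi\big((e_j)_r\big).
\end{equation}

\begin{theorem}\label{thm:scalar}
For every $k\ge3$ there are a tree with $2k$ vertices and a non-empty open set of placements such that each of the resulting arbors belongs to a family of $2^{k-2}$ pairwise non-congruent trees with the same $V_0(P_r)$, $V_1(P_r)$ and $V_2(P_r)$ for all $r>0$. Every number of branch points from $0$ to $k-2$ occurs in the family.
\end{theorem}

\begin{proof}
Take $k$ parallel chords of a circle as rungs and put all links on the same side. This gives a comb. A \emph{flip} at $e_j$, $1<j<k$, reflects the part beyond $e_j$ in the perpendicular bisector of $e_j$; this is a metric version of Whitney's twist of a graph~\cite{Whi}. For any subset of the inner rungs, perform the flips in increasing order. The vertex set does not change, so it remains in strictly convex position.

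The flips depend continuously on the placement. For all nearby placements they therefore still produce ladders. The pieces $U_j$ and $e_j$ are only replaced by congruent ones, so \eqref{eq:ladder} gives the same $V_0,V_1,V_2$. A flip at $e_j$ removes the branch point on $e_j$ and affects no other. Finally, restrict to placements with pairwise different edge lengths. A congruence between two of the trees then maps each edge to its counterpart, so the same rungs were flipped.
\end{proof}

Thus the scalar curves cannot even distinguish a comb from an unbranched path, and small perturbations of the comb do not help.

\begin{theorem}\label{thm:rank}
For every $s\ge0$ there are two non-homeomorphic polygonal trees whose parallel sets have the same Minkowski tensors of all ranks up to $s$, for all $r>0$.
\end{theorem}

\begin{proof}
Use the rungs $[-1,1]+ij$, $0\le j\le2^{s+2}$. Put the link between heights $j$ and $j+1$ on the side $\varepsilon_j=\pm1$. For a tensor $\phi$ of rank at most $s$ and fixed $r$, we have $\phi((U_j)_r)=g(j)+\varepsilon_jh(j)$ with polynomials $g,h$ of degree at most $s$.

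Let $\theta$ be the Thue--Morse sequence of signs of length $2^{s+1}$, defined by $\sum_j\theta_jX^j=\prod_{l=0}^{s}(1-X^{2^l})$. This product vanishes to order $s+1$ at $X=1$, which gives Prouhet's identity: $\sum_j\theta_jh(j)=0$ for all polynomials $h$ of degree at most $s$. By \eqref{eq:ladder}, the concatenations $\varepsilon=(\theta,\theta)$ and $\varepsilon=(\theta,-\theta)$ yield the same value $\phi(P_r)$. Their numbers of branch points differ by one.
\end{proof}

\section{The analysis of polygonal neuron data}

\paragraph{Data.}
We first ask for general position.
\begin{itemize}
\item[(R1)] There are at least three vertices, and no three are collinear. No edge is parallel to another edge or to an angle bisector of the lines of two other edges. No edge is perpendicular to a line through two vertices.
\item[(R2)] The distances between two vertices are pairwise different. So are the distances between a vertex and the line of an edge that does not contain it.
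\item[(R3)] Let $n_1,n_2,n_3\in\C$ be unit normals of three different edges, with elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$. Then $\sigma_1\sigma_3+\sigma_2^2\ne n\,n_1(\sigma_2+\sigma_1^2)$ for every unit normal $n$ of any edge.
\end{itemize}

A circle is \emph{free} if its center $c$ is not in $P$ and its radius is $d(c)$. Its \emph{contacts} are the points $p$ where it meets $P$, and the \emph{normal} at $p$ is $(c-p)/d(c)$. A free circle meets each edge at most once and passes through no crossing. Under (R1), a contact is therefore either a vertex or an interior point of exactly one edge. This vertex or edge is its \emph{site}. A vertex contact is \emph{tangential} if an edge at that vertex is tangent to the circle.

An \emph{event} is a free circle together with one of the following:
\begin{itemize}
\item two antipodal contacts (a \emph{birth});
\item a tangential contact and one further contact (a \emph{switch});
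\item three contacts (a \emph{triple event}).
\end{itemize}
Given sites admit only finitely many such circles, so there are finitely many events. The last condition is:
\begin{itemize}
\item[(R4)] Different events have different radii.
\end{itemize}
In particular, no circle carries two events. Lemma~\ref{lem:generic} below shows that almost every placement is regular.

\paragraph{Method.}
Let $P$ be regular. We follow its \emph{medial axis} $\Sigma$~\cite{Blum}, the set of centers of free circles with at least two contacts.

Consider a free circle with center $c$, contacts $p_j$ and normals $n_j$. Let $K_j$ be the edge tangent to the circle at $p_j$, if there is one, and $K_j=\{p_j\}$ otherwise. Near $c$,
\begin{equation}\label{eq:local}
d=\min_j\dist(\cdot,K_j),
\end{equation}
and the $j$th term is $C^1$ with gradient $n_j$ at $c$. The sets $K_j$ are convex. So if there is only one contact, then $c$ has a neighborhood disjoint from $\Sigma$, and the circle can be enlarged while keeping its contact and normal. In particular, $\Sigma$ is closed in $\C\setminus P$.

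A point $z\in\Sigma$ that is not the center of an event is a \emph{corner} of $\partial P_r$, where $r=d(z)$. It has two contacts, with normals $be^{\pm i\alpha}$, where $|b|=1$ and $0<\alpha<\pi/2$. By the implicit function theorem it moves analytically with $r$, with velocity $z'=b/\cos\alpha$. We call it a vv, ve or ee corner, according to whether its sites are vertices or edges.

At an event with center $c$ and radius $R$, formula \eqref{eq:local} gives the following changes. All other corners pass through $r=R$ analytically.

At a birth, the two sites are not both edges, by (R1). Two corners with these sites appear for $r>R$.

At a switch, let $v$ be the tangential vertex, $e$ its tangent edge and $s$ the other site. One corner passes through $c$. It crosses the normal line of $e$ at $x_v$ transversally, so its sites change from $(v,s)$ to $(e,s)$ or conversely.

At a triple event, order the normals counterclockwise and write $n_{k+1}=n_ke^{2i\beta_k}$, with indices modulo $3$. Here $\beta_k>0$, $\sum\beta_k=\pi$ and $\beta_k\neq\pi/2$. Put
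\begin{equation}\label{eq:tz}
t_k=\tan\beta_k=\frac{n_{k+1}-n_k}{i(n_{k+1}+n_k)},\qquad
\zeta_k=\frac{n_ke^{i\beta_k}}{\cos\beta_k}=\frac{2n_kn_{k+1}}{n_k+n_{k+1}} .
\end{equation}
The point at distance $r$ from sites $k$ and $k+1$ passes through $c$ with velocity $\zeta_k$. Its distance to the third site, minus $r$, has derivative $\ip{\zeta_k}{n_{k+2}}-1$, which has the sign of $-\cos\beta_k$. So a corner with $\alpha=\beta_k$ disappears if $\beta_k<\pi/2$, and a corner with $\alpha=\pi-\beta_k$ appears if $\beta_k>\pi/2$.

We now attach a \emph{label} to each vv and ve corner. A vv corner has the label $(a,m)$, where $2a$ is the distance between its vertices and $m$ is their midpoint. For a ve corner, drop the perpendicular from the vertex to the line of the edge. The label is $(a,m,\nu)$, where $2a$ is the length of this perpendicular, $m$ is its midpoint, and $\nu$ is its unit direction towards the vertex. Such a label determines both the vertex and the line. The ee corners at radius $r$ are collected in one vector,
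\[
W(r)=\sum_{\rm ee}b\,\tan^2\!\alpha\,\sin\alpha ,
\]
which is constant between event radii.

\begin{lemma}\label{lem:third}
If $r$ is not the radius of an event, then, summing over the corners of $\partial P_r$,
\begin{align}
rA'''(r)&=\sum_{\rm vv}\frac{2a^3}{(r^2-a^2)^{3/2}}+\sum_{\rm ve}\frac{a^{3/2}}{(r-a)^{3/2}},\label{eq:A3}\\
rM'''(r)&=\sum_{\rm vv}\frac{2a^3\,m}{(r^2-a^2)^{3/2}}+\sum_{\rm ve}\frac{a^{3/2}\big(m-(r-a)\nu\big)}{(r-a)^{3/2}}-2rW(r).\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
Let $f(z)$ be $1$ or $z$, and let $F(r)=\int_{P_r}f$. By \eqref{eq:local}, $\partial P_r$ consists of finitely many closed curves made of segments and circular arcs, which are $C^1$ except at the corners. A piece between corners has the form $z=p+rn$ with $n=e^{i\varphi}$. Here $(p,n)$ runs through a family of contacts and normals of which only the two ends depend on $r$. The line element is $\d s=|\d p|+r\,\d\varphi$.

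The coarea formula gives $F'=\int f\,\d s$. A corner shortens each adjacent piece at the rate $\tan\alpha$, and $\int n\,\d s=0$ on a closed curve. Therefore
\begin{equation}\label{eq:F2}
F''=\int f\,\d\varphi-2\sum_{\rm corners}f(z)\tan\alpha ,
\end{equation}
where the integral extends over the pieces. (For $f=1$ this is the classical formula for the length of parallel curves; see~\cite{Har}.)

At a corner the normal turns back from $be^{i\alpha}$ to $be^{-i\alpha}$. Hence the moving ends of the integral in \eqref{eq:F2} contribute $2\alpha'f(z)$ per corner to its derivative. For the same reason, $\int n\,\d\varphi=\sum2b\sin\alpha$. Differentiating \eqref{eq:F2} and using $z'=b/\cos\alpha$, we obtain
\[
A'''=-2\sum\alpha'\tan^2\!\alpha,\qquad M'''=-2\sum\tan^2\!\alpha\,(\alpha'z+b\sin\alpha).
\]
At an ee corner, $\alpha'=0$. At a vv corner, $\sin\alpha=a/r$ and $z=m+b\sqrt{r^2-a^2}$, which gives $z+b\sin\alpha/\alpha'=m$. At a ve corner, $\sin^2\alpha=a/r$ and
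\begin{equation}\label{eq:parabola}
z=m+(r-a)\nu\pm2i\nu\sqrt{a(r-a)} ,
\end{equation}
which gives $z+b\sin\alpha/\alpha'=z-2(r-a)z'=m-(r-a)\nu$. Computing $-2\alpha'\tan^2\alpha$ from the two expressions for $\sin\alpha$ completes the proof.
\end{proof}

Write $[F]$ for the right limit minus the left limit of $F$ at the radius under consideration. For a triple event put
\[
T=t_1+t_2+t_3=t_1t_2t_3\neq0,\qquad S=\zeta_1+\zeta_2+\zeta_3 .
\]

\begin{lemma}\label{lem:jump}
At a triple event with center $c$ we have $[A'']=2T$ and $[M'']=2Tc$. If all three sites are edges, then also $[W]=-TS$.
\end{lemma}

\begin{proof}
The integral in \eqref{eq:F2} extends over circular arcs around the vertices. For all but finitely many $\varphi$, the point $x_v+Re^{i\varphi}$ either has $d<R$, or has $x_v$ as its only contact and this contact is not tangential. Both properties persist for $r$ near $R$, so the integral is continuous at $R$. Each of the three corners, whether it appears or disappears, contributes $2t_kf(c)$ to $[F'']$. This proves the first claim.

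The summand of $W$ equals $z'\tan\alpha\sin^2\alpha$, so $[W]=-\sum t_k\zeta_k\sin^2\beta_k$. Let $\Delta_k=(n_{k+1}-n_k)/(2i)=n_ke^{i\beta_k}\sin\beta_k$. Then
\[
t_k\zeta_k\cos^2\beta_k=\Delta_k,\qquad
(T-t_k)\zeta_k=\frac{\Delta_k}{\cos\beta_1\cos\beta_2\cos\beta_3}.
\]
Since $\sum\Delta_k=0$, we get $[W]=-\sum t_k\zeta_k=-TS$.
\end{proof}

For three edges, these jumps fix the normals up to one reflection.

\begin{lemma}\label{lem:mirror}
Consider a triple event of a regular arbor $P$ whose sites are three edges. Then $S\neq0$. Any other triple of unit normals with the same $T$ and $S$ is the image of $\{n_1,n_2,n_3\}$ under the reflection $n\mapsto(S/\bar S)\bar n$. No vector of this image is normal to an edge of $P$.
\end{lemma}

\begin{proof}
Put $q=|\sigma_1|^2$ and $\rho=\operatorname{Re}(\sigma_1^3\bar\sigma_3)$. Since $|n_k|=1$, we have $\sigma_2=\sigma_3\bar\sigma_1$, and
\[
\prod_k(n_k+n_{k+1})=\sigma_3(q-1)\ne0,\qquad
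\prod_k(n_{k+1}-n_k)^2=\sigma_3^2\,(q^2+18q-27-8\rho).
\]
The second identity is the discriminant of a cubic. With \eqref{eq:tz} we find
\[
S=\frac{2(\sigma_1\sigma_3+\sigma_2^2)}{\sigma_3(q-1)},\qquad
\bar S=\frac{2(\sigma_2+\sigma_1^2)}{\sigma_3(q-1)},\qquad
T^2=\frac{27-18q-q^2+8\rho}{(q-1)^2}.
\]
Thus (R3) says that $S\ne n\,n_k\bar S$ for every $k$ and every edge normal $n$. This gives $S\neq0$ and the last claim. Moreover,
\[
|S|^2=\frac{4q+4q^2+8\rho}{(q-1)^2},\qquad |S|^2-T^2=5+\frac{32}{q-1}.
\]
So $S$ and $T$ determine $q$ and $\rho$, and $q\neq0$ because $S\ne0$.

Rotate the triple so that $\sigma_1=\sqrt q$. Then $\rho$ fixes the unit number $\sigma_3$ up to conjugation, and $\sigma_2=\sigma_3\sqrt q$. Hence $S$ and $T$ determine the triple up to an orthogonal map. This map must fix $S$, so it is the identity or the stated reflection.
\end{proof}

We need two further facts about the medial axis. An \emph{arc} is a connected component of what remains of $\Sigma$ after the centers of the switches and triple events are removed. Its two sites are constant, and it lies on a line or a parabola.

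\begin{lemma}\label{lem:arcs}
(i) Every arc has an end point at a switch or a triple event. (ii) $P$ is the closure of the set of contacts of its corners.
\end{lemma}

\begin{proof}
(i) On a ve or ee arc, a contact with an edge would leave the edge as $r$ grows, so the arc ends at a positive radius. A vv arc stays away from $P$. It cannot be the whole bisector of its two vertices, since some circle through them encloses a third vertex. In each case the arc has an end point in $\Sigma$. This point is neither a corner nor the center of a birth, for otherwise the arc would continue.

(ii) Let $e$ be an edge. By (R1) it has a unit normal $\nu$ that points to a side containing a vertex. For an interior point $p$ of $e$ that is not a crossing, take the largest free circle with contact $p$ and normal $\nu$. Its radius is positive and, because of that vertex, bounded uniformly in $p$. By maximality it has a second contact. For all but finitely many $p$ it carries no event, so its center is a corner. For an isolated vertex $p$, argue in the same way, varying $\nu$ instead of $p$.
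\end{proof}

\paragraph{Results.}
We can now reconstruct the arbor.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $P$ and $Q$ be regular, with the same $A$ and $M$.

\emph{Step 1: the labels.} Work on an interval that contains no event radius of $P$ or $Q$. The polynomials $1$, $r^2-a^2$ and $r-a$ $(a>0)$ are distinct, monic and square-free. Their square roots are therefore linearly independent over $\C(r)$. So \eqref{eq:A3} gives the number of vv corners and of ve corners for each value of $a$. By (R2), corners of the same kind with the same $a$ have the same label. Then \eqref{eq:M3} gives this label, and also $W$. Hence $P$ and $Q$ have the same labels, with multiplicities, and the same $W$.

\emph{Step 2: the events.} By (R4), at most one event of each arbor occurs at a given radius $R$. The changes at $R$ reveal whether there is one, and of which kind:
\begin{center}
\begin{tabular}{|l|l|}\hline
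Event & Labels whose multiplicity changes\\\hline\hline
birth & one label, by $2$\\\hline
switch, $s$ a vertex & one vv and one ve\\\hline
switch, $s$ an edge & one ve, by $\pm1$\\\hline
triple, three vertices & three vv\\\hline
triple, two vertices and an edge & one vv and two ve\\\hline
triple, a vertex and two edges & two ve\\\hline
triple, three edges & none, but $[A'']\ne0$\\\hline
\end{tabular}
\end{center}
So $P$ and $Q$ have events of the same kind at the same radii. We compare their sites as points and lines.

At a switch where $s$ is a vertex, the ve label gives $s$, the line of $e$ and $\nu$. The midpoint in the vv label then gives $x_v$, and $c=x_v+R\nu$.

At a switch where $s$ is an edge, the ve label gives $x_v$ and the line of $s$. An ee corner appears if the ve corner disappears, and conversely. So $[W]=\pm b\tan^2\!\alpha\sin\alpha$ with a known sign, and this gives $b$. The two candidates \eqref{eq:parabola} for $c$ have different vectors $b$, so $c$ is determined. The tangent to the circle at $x_v$ is the line of $e$. For both kinds of switch, the signs of the changes tell which of the two corners exists below $R$.

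At a triple event, $c=[M'']/[A'']$ by Lemma~\ref{lem:jump}. Three vertices are determined by the three midpoints in the vv labels. If vertices and edges both occur, the two ve labels give all three sites. For three edges, Lemma~\ref{lem:jump} gives $T$ and $S$. By Lemma~\ref{lem:mirror}, either the normals of $P$ and $Q$ agree, and with them the three lines, or the event is \emph{mirrored}. In the latter case none of its three edges in $Q$ is parallel to an edge of $P$.

\emph{Step 3: no event is mirrored.} Call an edge of $Q$ \emph{foreign} if it is not parallel to any edge of $P$. By Steps 1 and 2, a foreign edge occurs in no ve corner, in no switch (as tangent edge or as other site), and in no triple event that is not mirrored. So a corner of $Q$ with a foreign site is an ee corner. By Lemma~\ref{lem:arcs}(i) its arc ends at an event, which must be mirrored. Hence its other site is foreign too.

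Suppose that foreign edges exist. They form a forest, so this forest has a leaf $u$, with foreign edge $e$. Let $p\to x_u$ along $e$, and take the corners with contact $p$ from the proof of Lemma~\ref{lem:arcs}(ii). Their radii are bounded. Their second contacts lie on foreign edges other than $e$, and these edges have positive distance from $x_u$. A subsequence of the circles therefore converges to a free circle that is tangent to $e$ at $x_u$ and has a second contact. This is a switch with a foreign tangent edge, a contradiction. So there are no foreign edges and no mirrored events.

\emph{Step 4: the arbor.} Now $P$ and $Q$ have the same switches and triple events, with the same sites and the same arcs issuing from them. By Lemma~\ref{lem:arcs}(i), every arc issues from such an event. It then follows the line or parabola given by its sites until it meets the next such center, reaches $r=0$, or runs to infinity. So $P$ and $Q$ have the same arcs with the same contacts. Lemma~\ref{lem:arcs}(ii) gives $P=Q$.
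\end{proof}

\paragraph{Genericity.}
It remains to show that regularity is the rule. The main point is that an event can be recognized from the way its radius depends on the placement.

\begin{lemma}\label{lem:generic}
For a forest $\Gamma$ with $N\ge3$ vertices, the placements that are not regular form a semialgebraic set of dimension less than $2N$.
\end{lemma}

\begin{proof}
All conditions are semialgebraic, so it suffices to show that none fails on an open set. The edge directions of a forest can be varied independently, and (R1) follows easily. For (R2), two distances can agree identically only if they involve the same vertices, and different heights of a triangle do not agree identically. In (R3), the claim is clear if $n$ belongs to a fourth edge. If $n=\pm n_j$, the left side is a symmetric polynomial in $n_1,n_2,n_3$ and the right side is not. Their difference is a non-zero polynomial and cannot vanish on an open subset of the torus.

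We turn to (R4), assuming (R1). By (R1), a birth has no tangential contact. Suppose that its circle has a third contact. The site of this contact has a vertex that belongs to neither site of the birth. Moving that vertex destroys the contact and leaves the circle fixed. So, outside a set of lower dimension, no two normals of a switch or a triple event are antipodal.

Suppose now that (R4) fails on an open set. By semialgebraic cell decomposition there is an open set $U$ on which two different events keep their kinds and sites, have smooth centers, and have the same radius $R(x)$. We study one such event. Let $H$ be the subforest formed by its sites, together with the tangent edge in the case of a switch. Its degrees are at most $2$, since only two tangents of a circle pass through a point. An \emph{end} is a vertex of degree one in $H$ other than the tangential vertex of a switch.

\emph{The gradient of $R$.} For a vertex contact let $\delta p_j$ be the displacement of the vertex. For a contact $p_j=(1-t)x_v+tx_w$ inside an edge let $\delta p_j=(1-t)\delta x_v+t\,\delta x_w$. Every contact gives $\delta R=\ip{\delta c-\delta p_j}{n_j}$. At a birth or a triple event there are $\lambda_j\neq0$ with $\sum\lambda_j=1$ and $\sum\lambda_jn_j=0$. Hence
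\begin{equation}\label{eq:gradT}
\delta R=-\sum_j\lambda_j\ip{\delta p_j}{n_j}.
\end{equation}
At a switch let $vw$ be the tangent edge, with $x_w-x_v=\ell\tau$ and $|\tau|=1$. Differentiating $c=x_v+Rn_1$ gives
\begin{equation}\label{eq:gradS}
(1-\ip{n_1}{n_2})\,\delta R=\ip{\delta x_v-\delta p_2}{n_2}-\frac R\ell\ip{\tau}{n_2}\ip{\delta x_w-\delta x_v}{n_1},
\end{equation}
and $\ip{\tau}{n_2}\ne0$. The equations for $(c,R)$ are non-degenerate, so a small motion that preserves them leaves the circle of the event unchanged.

Let $g_u$ be the gradient of $R$ with respect to $x_u$. It vanishes for $u\notin H$. At an isolated vertex or an end of $H$, it is a non-zero multiple of the corresponding normal. At any other vertex of $H$, it is a combination of two independent normals with non-zero coefficients. So $R$ determines the vertex set of $H$.

\emph{Claim: for $u\in H$ and an edge $f=uu'$ of $\Gamma$, we have $g_u\perp f$ throughout $U$ if and only if $u$ is an end and $f$ is its edge in $H$.}

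If $f$ belongs to $H$, this follows from the description of $g_u$. If $u$ is an end or the event is a birth, it follows from (R1). If $u'\notin H$, moving $x_{u'}$ turns $f$ and leaves $g_u$ fixed. In the remaining case $u'$ lies in another component of $H$, because $\Gamma$ has no cycles. If $u$ is isolated in $H$, rotate the component of $u'$ about $c$. This turns $f$ and preserves the direction of $g_u$. Otherwise $u$ is tangential or has degree $2$, and it is adjacent in $H$ to an end, since $H$ is disconnected. Slide this end along its edge. This preserves the circle and $f$, and it changes exactly one of the two coefficients of $g_u$, through $t$ in \eqref{eq:gradT} or $\ell$ in \eqref{eq:gradS}. So $g_u$ turns. The claim follows.

Our two events therefore have the same vertex set, the same ends, and the same edges at these ends. If $H$ has $h$ vertices and $k$ ends, then $2h-k$ equals $4$ for a birth, $5$ for a switch and $6$ for a triple event. So they are of the same kind.

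\emph{Births.} The two births have the same sites, so they coincide.

\emph{Triple events.} An edge of $H$ contains no end only if it is the middle edge of a path of length three. This case is recognized by $h=4$ and two ends on disjoint edges. So the events have the same sites, and their circles are distinct and congruent. Such circles have two outer common tangents, parallel to the line of centers. They have at most two inner ones, which are symmetric about this line and exist only if the open discs are disjoint. Three common vertices are impossible. With two vertices and an edge, the edge is an outer tangent and thus perpendicular to the line through the vertices. With a vertex and two edges, one edge is an inner tangent, so the circles touch at the vertex and the vertex lies on the line of that edge. With three edges, one is outer and two are inner, so one is parallel to an angle bisector of the others. Each case contradicts (R1).

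\emph{Switches.} If $h=4$, both edges contain ends and the tangential vertex is the only vertex that is not an end. The two circles then touch at this vertex. The other edge is an outer tangent and hence perpendicular to the tangent edge, contrary to (R1). If $h=3$, let $w$ be the end, $wy$ its edge and $u$ the third vertex, and let $\vartheta$ be the angle at $x_y$ between $x_w$ and $x_u$. Either $y$ is tangential and $u$ is the other site, or $u$ is tangential with edge $uy$ and $wy$ is the other site. Each alternative admits only one circle. Their radii are $|x_u-x_y|/(2\sin\vartheta)$ and $|x_u-x_y|\tan(\vartheta/2)$, which do not agree on an open set.

Thus the two events cannot be different, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By a theorem of Comte, Lion and Rolin~\cite{CLR}, the volume in a semialgebraic family of bounded sets is a polynomial in globally subanalytic functions of the parameters and their logarithms. It is therefore definable in the o-minimal structure $\R_{\rm an,exp}$~\cite{DM}. The real and imaginary parts of $M(r)$ are differences of such volumes in $\R^3$. So the relation ``$P(\Gamma,x)$ and $P(\Gamma',y)$ have the same $A$ and $M$'' is definable in $(x,y)$.

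There are finitely many forests $\Gamma'$ with at most $N$ vertices. Their non-regular placements $y$ form sets of dimension less than $2N$, by Lemma~\ref{lem:generic} (or trivially, if $\Gamma'$ has at most two vertices). By (a), all regular $x$ related to a given $y$ yield the same set. The vertices of a regular arbor are its isolated points and the end points of its maximal segments, so there are at most $N!$ such $x$.

By the dimension theory of definable sets~\cite[Ch.~4]{vdD}, the regular $x$ related to some non-regular $y$ form a set of dimension less than $2N$. Add the non-regular $x$ and take the closure. The dimension is still less than $2N$, so this set is nowhere dense and has measure zero. Let $G_\Gamma$ be its complement. For $x\in G_\Gamma$ every competitor with at most $N$ vertices is regular, and (a) applies.
\end{proof}

\paragraph{Spatial arbors and general patterns.}
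Because crossings are allowed, the theorem applies to projections of three-dimensional cells.

\begin{corollary}
Let $\Gamma$ be a forest with $N\ge3$ vertices. For an open dense set of full measure of placements in $\R^3$, the spatial arbor is determined among all spatial arbors with at most $N$ vertices by the functions $A$ and $M$ of its projections to two coordinate planes.
\end{corollary}

\begin{proof}
Require that both projected placements lie in $G_\Gamma$, and that the vertices have pairwise different values of the coordinate common to the two planes. By Theorem~\ref{thm:main}(b), a competitor has the same two projections. Isolated points and end points of maximal segments are vertices in any representation of an arbor. So the competitor has the same $N$ projected vertices in each plane, and the common coordinate matches them. A segment between two vertices lies in a regular arbor only if it is an edge, so the edges agree as well.
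\end{proof}

\begin{corollary}
In the space of non-empty compact subsets of the plane with the Hausdorff metric, the sets that are determined among all compact sets by $A$ and $M$ form a dense $G_\delta$ set.
\end{corollary}

\begin{proof}
If $A(r)=N\pi r^2$ for small $r$, the set has at most $N$ points. By Theorem~\ref{thm:main}(b) for forests without edges, a generic set of $N\ge3$ points is therefore determined among all compact sets. Such sets are dense.

For fixed $r$, both $A(r)$ and $M(r)$ depend continuously on the set, because $\{d=r\}$ has area zero. Let $\mathcal F_j$ be the class of sets $K$ that share $A$ and $M$ with some $K'$ at Hausdorff distance at least $1/j$ from $K$. Let $K_l\to K$ with $K_l\in\mathcal F_j$ and partners $K_l'$. Choose $r$ such that $A(r)<2\pi r^2$ for $K$. For large $l$ the same inequality holds for $K_l'$, which forces its diameter to be less than $2r$. The centers of mass of the sets $(K_l')_r$ converge, so the $K'_l$ stay in a bounded region. A subsequence converges to a partner of $K$ at distance at least $1/j$. Thus each $\mathcal F_j$ is closed, and the class in question is the complement of $\bigcup_j\mathcal F_j$.
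\end{proof}

\section{Conclusions}

For generic polygonal arbors, a multiscale Minkowski analysis loses no information, and area and center of mass already carry all of it. The least rank at which the Minkowski valuations of parallel sets are generically complete for trees is exactly one: rank zero fails on an open set by Theorem~\ref{thm:scalar}, and rank one suffices by Theorem~\ref{thm:main}. For non-generic trees, no rank suffices.

These statements concern exact curves and thin dendrites. The reconstruction uses third derivatives, and we have not proved a bound on its sensitivity to noise or pixelization. Second-rank tensors may thus remain useful in practice, although generically they add no information. We leave open whether the bound on the number of vertices in Theorem~\ref{thm:main}(b) can be dropped, and whether a spatial arbor is determined by volume and center of mass of its three-dimensional parallel sets.

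\begin{thebibliography}{99}
\bibitem{BCB} M.~S. Barbosa, L.~da F. Costa, E.~S. Bernardes, Neuromorphometric characterization with shape functionals, Phys. Rev. E \textbf{67}, 061910 (2003).
\bibitem{BBWC} C. Beisbart, M.~S. Barbosa, H. Wagner, L.~da F. Costa, Extended morphometric analysis of neuronal cells with Minkowski valuations, arXiv:cond-mat/0507648.
\bibitem{ST} G.~E. Schr\"oder-Turk et al., Minkowski tensors of anisotropic spatial structure, arXiv:1009.2340.
\bibitem{HKS} D. Hug, M. Kiderlen, A.~M. Svane, Voronoi-based estimation of Minkowski tensors from finite point samples, arXiv:1511.02394.
\bibitem{HKP} D. Hug, M.~A. Klatt, D. Pabst, Minkowski tensors for point clouds and voxelized data: robust, asymptotically unbiased estimators, arXiv:2502.00092.
\bibitem{KK} A. Kousholt, M. Kiderlen, Reconstruction of convex bodies from surface tensors, Adv. Appl. Math. \textbf{76}, 1 (2016).
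\bibitem{KS} A. Kousholt, J. Schulte, Reconstruction of convex bodies from moments, arXiv:1605.06362.
\bibitem{HHL} M. Heveling, D. Hug, G. Last, Does polynomial parallel volume imply convexity?, Math. Ann. \textbf{328}, 469 (2004).
\bibitem{Cho} A. Cholaquidis, Conic reach and polynomial parallel volume in the plane, arXiv:2607.24487.
\bibitem{KGH} L. Kanari, A. Garin, K. Hess, From trees to barcodes and back again: theoretical and statistical perspectives, arXiv:2010.11620.
\bibitem{CMT} J. Curry, S. Mukherjee, K. Turner, How many directions determine a shape and other sufficiency results for two topological transforms, Trans. Amer. Math. Soc. Ser. B \textbf{9}, 1006 (2022).
\bibitem{BK} M. Boutin, G. Kemper, On reconstructing $n$-point configurations from the distribution of distances or areas, arXiv:math/0304192.
\bibitem{EHKSW} H. Edelsbrunner, T. Heiss, V. Kurlin, P. Smith, M. Wintraecken, The density fingerprint of a periodic point set, Proc. SoCG 2021, arXiv:2104.11046.
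\bibitem{OH} J. O'Hara, Identification of generic polygonal domains by integral-geometric invariants, arXiv:2608.02288.
\bibitem{Whi} H. Whitney, 2-isomorphic graphs, Amer. J. Math. \textbf{55}, 245 (1933).
\bibitem{Blum} H. Blum, A transformation for extracting new descriptors of shape, in \emph{Models for the Perception of Speech and Visual Form} (MIT Press, 1967), p.~362.
\bibitem{Har} P. Hartman, Geodesic parallel coordinates in the large, Amer. J. Math. \textbf{86}, 705 (1964).
\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, Illinois J. Math. \textbf{44}, 884 (2000).
\bibitem{DM} L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. \textbf{85}, 19 (1994).
\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures} (Cambridge University Press, 1998).
\end{thebibliography}

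\end{document}
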